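\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rems}{Remarks}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QT}{\mathcal{QT}}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Generators and size of Fourier-stable subrings]
{Generators and size of Fourier-stable subrings in the Chow rings of abelian varieties}
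\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be an abelian variety of dimension $g$. We show that the Fourier-stable subring of $\CH^*(A)_\Q$ generated by $n$ arbitrary classes has dimension bounded by an explicit polynomial in $n$ that depends only on $g$. For classes of positive Beauville weight, and for all classes of dimension $\le1$, we obtain the optimal degree, which is $g$. In the latter case the largest possible dimension lies between $(g^2n/3)^g$ and $(88g^2n)^g$. We also determine which collections of Beauville components of nonnegative weight always generate a Fourier-stable subring under the Pontryagin product. For the components of dimension $\le r$, where $r\ge2$, this happens exactly when $g\le2r+2$.
\end{abstract}
\maketitle

\bigskip
\centerline{\sc Introduction}
\bigskip

In this paper we sharpen two theorems of Polishchuk \cite{P} on the Chow ring $\CH(A)$, with rational coefficients, of an abelian variety $A$ of dimension $g\geq 1$ over a field. Each polarization $d$ defines a Fourier automorphism $F_d$ of $\CH(A)$, and we call a subspace \emph{Fourier-stable} if all the $F_d$ preserve it. We write Beauville's decomposition as
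$$\CH(A)=\bigoplus_{a,s}\CH_{a,s}(A),\qquad \CH_{a,s}(A)=\CH^{g-a}_s(A),$$
so that $[m]_*$ acts on $\CH_{a,s}(A)$ by $m^{2a+s}$. We refer to $a$ as the dimension, to $s$ as the \emph{weight}, and to $2a+s$ as the \emph{degree}. Extending Beauville's work \cite{B2} on Jacobians, Polishchuk proved that the Pontryagin products of classes of dimension $\le1$ span a Fourier-stable subring (\cite{P}, Theorem 2.1). He also proved that finitely many classes of positive weight always lie in a finite-dimensional Fourier-stable subring (\cite{P}, Theorem 2.4). O'Sullivan's finiteness theorem \cite{OS2} for cycles on the powers of $A$ removes the restriction on the weight. Neither finiteness theorem comes with a bound.

Our first result is that the finiteness is uniform. For a subspace $V\sub\CH(A)$ of dimension $n$, let $\gen V$ be the smallest bigraded Fourier-stable subring containing $V$ and $\CH^1_0(A)$. We bound $\dim\gen V$ by an explicit polynomial in $n$ that depends only on $g$ (see Theorem \ref{unif-thm}). For instance, the tautological ring of any subvariety of $A$ has dimension bounded in terms of $g$ alone. In the situations considered in \cite{P} we prove the much better estimate
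$$\dim\gen V\le(22\cdot4^gn/g)^g$$
(see Theorem \ref{sharp-thm}). The exponent of $n$ is optimal for every complex abelian variety, and the base $4$ cannot be lowered. For classes of dimension $\le1$ we determine the $g$th root of the maximal dimension up to an absolute constant, for all $g$ and $n$: it is of order $g^2n$. Beauville's conjectures would imply the displayed estimate for every $V$. We have not been able to prove this unconditionally.

The second result concerns the question, raised in \cite{P}, of which subspaces generate a Fourier-stable subring under the Pontryagin product. We settle its analogue for sums of the components $\CH_{a,s}(A)$ with $s\ge0$. A set of bidegrees containing $(0,0)$ and $(1,0)$ works for all abelian varieties if and only if it is closed under the operation
$$(a,s)\circ(a',s')=(a+a'-1,s+s').$$
There is also an exact criterion in each dimension $g$ (see Theorem \ref{gen-thm}). Thus the quasitautological subring of \cite{P} is the member $\mu=0$ of a family of Fourier-stable subrings, given by $a\le1+\mu s$. On the other hand, the components of dimension $\le r$, where $r\ge2$, work if and only if $g\le2r+2$, and this threshold is already sharp over $\C$ (see Corollary \ref{r-cor} and Proposition \ref{C-prop}).

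The use of the Lefschetz $\mathfrak{sl}_2$-action comes from \cite{P}. The idea of deducing finiteness from invariant theory is O'Sullivan's \cite{OS2}, and we rely on his theory of symmetrically distinguished cycles \cite{OS1}. The lower bounds use Mumford's method \cite{M}, and the complex counterexamples use a variant of Schoen's construction of Weil classes \cite{S}.

\section{Subrings generated in prescribed bidegrees}

We begin with some known facts (see \cite{B1}, \cite{DM}, \cite{K} and \cite{P}, Section 1). Both products add weights, and pull-backs and push-forwards by homomorphisms preserve them. The transform $F_d$ exchanges $\CH_{a,s}(A)$ and $\CH_{g-a-s,s}(A)$. The group $\CH_{a,s}(A)$ vanishes if $a+s>g$, and also if $s<0$ and $a\le2$. We have $\CH_{0,0}(A)=\Q[0]$.

A polarization is an ample class $d\in\CH^1_0(A)$. It defines an action of $\mathfrak{sl}_2$ by
$$e(x)=d\cdot x,\qquad f(x)=\frac{d^{g-1}}{(g-1)!\chi(d)}*x,\qquad h|_{\CH_{a,s}(A)}=g-2a-s,$$
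where $\chi(d)=\int d^g/g!$. One has
\begin{equation}\label{four-eq}
\begin{gathered}
F_d(x*y)=\chi(d)F_d(x)\cdot F_d(y),\qquad F_d^4=\id,\qquad F_dfF_d^{-1}=-e,\\
F_d=(-1)^g\exp(e)\exp(-f)\exp(e).
\end{gathered}
\end{equation}
In particular, an $F_d$-stable subspace that is closed under one product is closed under the other. Finally, $e$ is a differential operator of order $\le2$ for the Pontryagin product (\cite{P}, Corollary 1.3). The following criterion is implicit in \cite{P}, Lemma 2.2.

\begin{lem}\label{crit-lem}
Let $R$ be the Pontryagin subalgebra generated by a subspace $W$ containing $[0]$ and $\CH_{1,0}(A)$. Then $R$ is Fourier-stable if and only if $d\cdot(W*W)\sub R$ for every polarization $d$. In this case $R$ is preserved by $e$ and $f$.
\end{lem}

\begin{proof}
We have $f(R)\sub R$. Hence by \eqref{four-eq} the space $R$ is $F_d$-stable if and only if it is $e$-stable. Since $e$ has order $\le2$ and $[0]\in W$, the latter condition can be tested on $W*W$.
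\end{proof}

From now on $\Si$ denotes a subset of $\Z_{\ge0}^2$ containing $(0,0)$ and $(1,0)$. Let $\QT_\Si(A)$ be the Pontryagin subalgebra generated by the groups $\CH_\si(A)$ with $\si\in\Si$. For a homomorphism $\pi:A\to B$ we have $\pi_*\QT_\Si(A)\sub\QT_\Si(B)$.

For $\si=(a,s)$ and $\si'=(a',s')$ put $|\si|=2a+s$ and, provided $a+a'\ge1$,
$$\si\circ\si'=(a+a'-1,s+s').$$
Thus $|\si\circ\si'|=|\si|+|\si'|-2$. We say that $\Si$ is \emph{closed} if it is stable under this operation. We say that it is \emph{$g$-closed} if $\si\circ\si'\in\Si$ whenever $\si,\si'\in\Si$ and $|\si\circ\si'|<g$.

\begin{thm}\label{gen-thm}
(i) The ring $\QT_\Si(A)$ is Fourier-stable for all abelian varieties $A$ over all fields if and only if $\Si$ is closed.

\noindent(ii) Let $g\ge2$, and assume that $|\si|\le g$ for all $\si\in\Si$. Then $\QT_\Si(A)$ is Fourier-stable for all abelian varieties $A$ of dimension $g$ over all fields if and only if $\Si$ is $g$-closed.
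\end{thm}

For $r\ge1$ we write $\QT_r(A)$ for the ring attached to $\Si=\{(a,s): a\le r,\ s\ge 0\}$. When $r\le2$ it contains all classes of dimension $\le r$, and $\QT_1(A)$ is the quasitautological subring of \cite{P}.

\begin{cor}\label{r-cor}
The ring $\QT_r(A)$ is Fourier-stable for all abelian varieties of dimension $g$ if and only if $r=1$ or $g\le2r+2$.
\end{cor}

The necessity of these conditions is a consequence of the next lemma.

\begin{lem}\label{twist-lem}
Suppose that $\si,\si'\in\Si$ and that $\si\circ\si'$ is defined and does not lie in $\Si$. Then for every $g>|\si\circ\si'|$ there is a product $A$ of $g$ elliptic curves over some field such that $\QT_\Si(A)$ is not Fourier-stable.
\end{lem}

\begin{proof}
Write $\si=(a,s)$ and $\si'=(a',s')$. We may assume that $a\ge1$. Put $m=|\si\circ\si'|$. Since $(0,0)\in\Si$, we have $m\ge1$.

Let $G\sub\{\pm1\}^m$ be the subgroup defined by $\epsilon_1\cdots\epsilon_m=1$. It acts on $K=\C(u_1,\ldots,u_m)$ by $u_i\mapsto\epsilon_iu_i$, and we set $k=K^G$. Fix a complex elliptic curve $E$. For a character $\psi$ of $G$ let $E^\psi$ be the corresponding quadratic twist of $E_k$. Rational Chow groups satisfy Galois descent and do not change under purely transcendental extensions. Therefore
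$$\CH(E^{\psi_1}\times\cdots\times E^{\psi_l})=\CH(E^l)^G,$$
where $G$ acts on the $i$th factor of $E^l$ through $\psi_i$. This identification respects the bigrading and both products.

Let $B=E^{\epsilon_1}\times\cdots\times E^{\epsilon_m}$. Then $\CH(B)=\CH^+\oplus\CH^-$, where $\CH^+$ (resp., $\CH^-$) consists of the classes on $E^m$ that are even (resp., odd) in every variable. This is a $\Z/2$-grading for the Pontryagin product, compatible with the bigrading. Let $\delta\in\CH_{1,0}(E^2)$ be half the difference of the graphs of $1$ and $-1$. It is the projector onto the motive $h_1(E)$, on which $[n]_*$ acts by $n$. Hence $\CH^-$ is concentrated in degree $m$. We claim that
\begin{equation}\label{indec-eq}
\QT_\Si(B)\cap\CH^-\cap\CH_{\si\circ\si'}(B)=0.
\end{equation}
Indeed, this space is spanned by Pontryagin monomials in classes of $\CH^\pm$ with bidegrees in $\Si$. A nonzero monomial of this kind has a factor in $\CH^-$, and that factor already has degree $m$. So the other factors have bidegree $(0,0)$, which forces $\si\circ\si'\in\Si$.

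For $P\in E(\C)$ put $\xi_P=[P]-[0]\in\CH_{0,1}(E)$. Call a class \emph{standard} if, up to the order of the variables, it has the form
$$\delta^{\times c}\times\xi_{P_1}\times\cdots\times\xi_{P_u}\in\CH_{c,u}(E^{2c+u}).$$
It is odd in every variable, and it is nonzero for a suitable choice of the points. To see this, note first that $\delta$ is not numerically trivial, so we may assume $c=0$. The correspondence $\delta^{\ot u}$ sends $(P_1,\ldots,P_u)$ to $\xi_{P_1}\times\cdots\times\xi_{P_u}$ and acts as the identity on $H^{u,0}(E^u)$. By the theorem of Mumford and Roitman (see \cite{V}, Chapter 10), a correspondence that kills $\CH_0$ also kills holomorphic forms. So some such product is nonzero.

We now define an elliptic curve $E_0$ over $k$ and classes $x\in\CH_\si(A)$, $y\in\CH_{\si'}(A)$ on $A=B\times E_0$. Let $\pi:A\to B$ be the projection.

If $\si'=(0,0)$, take $E_0=E_k$, $y=[0]$ and $x=z\times[E_0]$, where $z$ is a nonzero standard class of bidegree $(a-1,s)$ on $B$.

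Otherwise, split $\{1,\ldots,m\}$ into subsets $I\ni1$ and $I'$ with $|\si|-1$ and $|\si'|-1$ elements. Let $E_0$ be the twist by the character $\prod_I\epsilon_i=\prod_{I'}\epsilon_i$. Let $x=x'\times\delta$ be a standard class of bidegree $\si$ on $E^I\times E_0$, where the displayed factor $\delta$ involves the variables number $1$ and $0$. Let $y$ be a standard class of bidegree $\si'$ on $E_0\times E^{I'}$. Both classes are $G$-invariant, and we push them forward to $A$. Since $\delta$ acts as the identity on odd classes, the restriction of $x*y$ to $B\times0$ is $-x'\times y$, with the variable number $0$ of $y$ renamed to $1$. Up to sign this is a standard class $z$ of bidegree $\si\circ\si'$. We choose the points so that $z\ne0$.

In both cases $\pi_*x=0$, so $\pi_*(x*y)=0$. For the product polarization $d=\pi^*d_B+[B\times0]$ we get
$$\pi_*(d\cdot(x*y))=(x*y)|_{B\times0}=\pm z.$$
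By \eqref{indec-eq} this class is not in $\QT_\Si(B)$. Hence $d\cdot(x*y)\notin\QT_\Si(A)$, and Lemma \ref{crit-lem} settles the case $g=m+1$. For larger $g$ push $x$ and $y$ forward to $A\times E_k^{g-m-1}$. By the projection formula the last computation is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen-thm} and Corollary \ref{r-cor}]
All the ``only if'' assertions follow from Lemma \ref{twist-lem}. For the corollary one uses $(r,0)\circ(2,0)=(r+1,0)$, which has degree $2r+2$.

If $\Si$ is closed, then $W=\bigoplus_{\si\in\Si}\CH_\si(A)$ satisfies $d\cdot(W*W)\sub W$. By Lemma \ref{crit-lem} this proves (i), as well as the case $r=1$ of the corollary.

Next we show that $\QT_\Si(A)$ is Fourier-stable in dimension $g$ under the following assumption:
\begin{itemize}
\item[$(*)$] there is a closed set $\ov\Si\supset\Si$ having the same elements of degree $<g$ as $\Si$.
\end{itemize}
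Fix a polarization. By (i), $\QT_{\ov\Si}(A)$ is an $\mathfrak{sl}_2$-module. Since $e$ and $f$ are nilpotent, it is a sum of finite-dimensional irreducible submodules. A nontrivial one is spanned by the vectors $f^iv$, where $v$ has positive $h$-eigenvalue, that is, degree $<g$. By $(*)$ we have $v\in\QT_\Si(A)$, so the whole submodule lies in $\QT_\Si(A)$. Thus $e(\QT_{\ov\Si}(A))\sub\QT_\Si(A)$, and Lemma \ref{crit-lem} applies.

For $\QT_r(A)$ with $g\le2r+2$, condition $(*)$ holds with $\ov\Si=\Z_{\ge0}^2$. This proves the corollary.

In the situation of (ii), with $\Si$ being $g$-closed, let $\ov\Si$ consist of all elements of $\Z_{\ge0}^2$ of the form
$$\rho=\Bigl(1+\sum_{i=1}^l(a_i-1),\ \sum_{i=1}^ls_i\Bigr),\qquad \si_i=(a_i,s_i)\in\Si,\quad l\ge1.$$
This set is closed. Suppose that $|\rho|<g$, and take a presentation of $\rho$ with $l$ minimal. Assume that $l\ge2$. Then some $a_i$, say $a_1$, is positive. If some $\si_j$ has degree $\le1$, then $j\ne1$ and $|\si_1\circ\si_j|<|\si_1|\le g$. If not, the equality $|\rho|-2=\sum(|\si_i|-2)$ gives $|\si_1\circ\si_2|\le|\rho|<g$. Either way two terms can be replaced by one element of $\Si$, contrary to minimality. So $l=1$, and $(*)$ holds.
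\end{proof}

The examples above live over non-closed fields. For the rings $\QT_r$ this can be avoided.

\begin{prop}\label{C-prop}
For $r\ge2$ and $g\ge2r+3$ there is a complex abelian variety $A$ of dimension $g$ such that $\QT_r(A)$ is not Fourier-stable.
\end{prop}

By a \emph{curve of type $r$} we mean the smooth projective model $C$ of
$$y^3=\prod_{i=1}^{2r+1}(x-c_i)^{\nu_i},$$
where the $c_i\in\C$ are distinct, $r+2$ of the exponents equal $1$, and the other $r-1$ equal $2$. Its genus is $p=2r-1$. The group $\mu_3$ acts by scaling $y$. Fix a nontrivial character $\psi$ of $\mu_3$, and let $U_C\sub H_1(C,\C)$ be its eigenspace, which has dimension $p$. We identify the Pontryagin algebra $H_*(J(C),\C)$ with $\La^*H_1(C,\C)$ and choose a generator $\omega_C$ of $\La^pU_C$. Let $E$ be the elliptic curve of type $1$. A complex homology class will be called algebraic if it is a $\C$-linear combination of cycle classes. The next lemma is a variant of a result of Schoen \cite{S}.

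\begin{lem}\label{weil-lem}
The class $\omega_C\wedge\ov\omega_E$ on $J(C)\times E$ is algebraic.
\end{lem}

\begin{proof}
Let $Y$ be the quotient of $C^p$ by $\ker(\mu_3^p\to\mu_3)\rtimes S_p$. It carries an action of $\mu_3$, and $H_*(Y,\C)_\psi=\La^pU_C$. The variety $Y$ is the normal cyclic cover $w^3=\prod\ell_i^{\nu_i}$ of $\operatorname{Sym}^p\PP^1=\PP^p$, where $\ell_i$ is the equation of the hyperplane of divisors containing $c_i$. These $p+2$ hyperplanes are in general position, and all such ordered arrangements are projectively equivalent. So $Y$ and its $\mu_3$-action do not depend on the $c_i$.

Let $C_1$ be a second curve of type $r$. By Poincar\'e duality the $(\psi,\ov\psi)$-component of the diagonal of $Y\times Y$ is nonzero. Pulling it back to $C^p\times C_1^p$ and pushing it forward to $J(C)\times J(C_1)$, we see that $\omega_C\wedge\ov\omega_{C_1}$ is algebraic.

Now specialize $C_1$ to a chain of $2r-1$ copies of $E$ glued at fixed points, where $\mu_3$ acts alternately by the given action and by its inverse. This chain is equivariantly smoothable to curves of type $r$ (see \cite{AP}, Section 2.3). Algebraic classes specialize to algebraic classes, so
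$$\omega_C\times\ov\omega_E\times(\omega_E\times\ov\omega_E)^{\times(r-1)}$$
is algebraic on $J(C)\times E\times(E^2)^{r-1}$. It remains to intersect with the diagonal in each factor $E^2$ and to project to $J(C)\times E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{C-prop}]
As in Lemma \ref{twist-lem}, extra elliptic factors do not affect the argument, so let $g=2r+3$. Take a very general pair $(C,C')$ of curves of types $r$ and $2$. Put $B=J(C)\times J(C')$ and $A=B\times E$. By Lemma \ref{weil-lem} there are $x\in\CH_{r,0}(A)\ot\C$ and $y\in\CH_{2,0}(A)\ot\C$ with homology classes $\omega_C\wedge\ov\omega_E$ and $\omega_E\wedge\ov\omega_{C'}$. For a product polarization $d$ and the projection $\pi:A\to B$, the homology class of $\pi_*(d\cdot(x*y))$ is a nonzero multiple of $\omega_C\wedge\ov\omega_{C'}$. By Lemma \ref{crit-lem} it suffices to show that this is not the class of an element of $\QT_r(B)\ot\C$.

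Achter and Pries \cite{AP} proved that the $\ell$-adic monodromy group of each component of the moduli of cyclic triple covers of $\PP^1$ of genus $\ge3$ contains the special unitary group (for $\ell\ge5$). Since $(C,C')$ is very general, all algebraic classes on $B$ are therefore invariant under $\SL(U_C)\times\SL(U_{C'})$. Consider the equivariant homomorphism of algebras
$$H_*(B,\C)\to\La^*(U_C\oplus\ov U_{C'})$$
that kills $\ov U_C$ and $U_{C'}$. The invariants of the target are spanned by $1$, $\omega_C$, $\ov\omega_{C'}$ and $\omega_C\wedge\ov\omega_{C'}$. Their degrees are $0$, $2r-1$, $3$ and $2r+2$. So all algebraic classes of dimension $1,\ldots,r$ map to zero, and $\QT_r(B)$ maps to the scalars. The class $\omega_C\wedge\ov\omega_{C'}$ does not.
\end{proof}

\section{The size of Fourier-stable subrings}

Recall that $\gen V$ is the smallest bigraded Fourier-stable subring that contains $V$ and $\CH^1_0(A)$. Subrings are understood to be unital $\Q$-subalgebras.

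\begin{thm}\label{unif-thm}
Let $A$ be an abelian variety of dimension $g$ over any field, and put $N=(2g)^{2g(2g+1)}$.

\noindent(i) For every subspace $V\sub\CH(A)$ of dimension $n$ one has
$$\dim\gen V\le\bigl(16^g(n+2)\bigr)^N.$$

\noindent(ii) A monomial formed with the usual and the Pontryagin products, with any bracketing, vanishes if at least $N$ of its factors are numerically trivial.
\end{thm}

We will use the main theorem of \cite{OS1}. It says that the symmetrically distinguished cycles on an abelian variety $X$ form a graded subring $D(X)\sub\CH(X)$ which maps isomorphically onto the ring of cycles modulo numerical equivalence, and that these subrings are preserved by pull-backs and push-forwards along homomorphisms. It follows that $D(X)$ has weight $0$ and contains $\CH^1_0(X)$, $\CH_{1,0}(X)$ and $[0]$. Let $H^*$ denote geometric $\ell$-adic cohomology, with Tate twists trivialized. Since the intersection form on $D(X)$ is nondegenerate, the cycle map is an embedding
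\begin{equation}\label{inj-eq}
D(X)\ot\Q_\ell\hookrightarrow H^*(X).
\end{equation}

Let $\CH_{>0}(A)$ be the sum of the components of positive weight. The subspace $D(A)\oplus\CH_{>0}(A)$ contains all classes of dimension $\le1$, and it equals $\CH(A)$ if $g\le3$. Beauville's conjectures \cite{B1}, stated for numerical equivalence, say that it always equals $\CH(A)$. For $1\le r\le g$ set
$$\beta_r=\sum_{a=0}^r\binom{2g}{2a+1},\qquad\gamma_r=\sum_{a=0}^r\binom ga\binom g{a+1}.$$

\begin{thm}\label{sharp-thm}
Let $n\ge1$ and $1\le r\le g$.

\noindent(i) Let $A$ be an abelian variety of dimension $g$ over any field. Let $V\sub D(A)\oplus\CH_{>0}(A)$ be an $n$-dimensional space of classes of dimension $\le r$. Then
$$\dim\gen V\le(44\beta_rn/g)^g.$$

\noindent(ii) Let $A=E^g$, where $E$ is a complex elliptic curve with complex multiplication. Then there is an $n$-dimensional subspace $V\sub\bigoplus_{a\le r}\CH_{a,1}(A)$ with
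$$\dim\gen V\ge\binom{\gamma_rn}{g}\ge(\gamma_rn/g)^g.$$

\noindent(iii) For every complex abelian variety $A$ of dimension $g$ there is an $n$-dimensional subspace $V\sub\CH_{0,1}(A)$ with $\dim\gen V\ge\binom{n+g-1}{g}$.
\end{thm}

Vandermonde's identity and the log-concavity of binomial coefficients give $\beta_r\le(2r+2)\gamma_r$. So the $g$th roots of the bounds in (i) and (ii) differ by a factor of at most $88(r+1)$. For $r=1$ we have $\beta_1\le2g^3$ and $\gamma_1\ge g^3/3$, which gives the bounds in the abstract. For $r=g$ we have $\beta_g=2^{2g-1}$ and $\gamma_g=\binom{2g}{g-1}$.

Fix a polarization $d$. Let $T(A^l)\sub D(A^l)$ be the subring generated by the classes $\pr_i^*d$ and $(\pr_i+\pr_j)^*d$.

\begin{lem}\label{inv-lem}
(i) The rings $T(A^l)$ are preserved by pull-backs and push-forwards along projections. The diagonal and the kernel of $F_d$ lie in $T(A^2)$.

\noindent(ii) If $l>N$, then $T(A^l)$ is spanned by exterior products $\alpha\times\alpha'$ with $\alpha\in T(A^I)$ and $\alpha'\in T(A^{I'})$, where $\{1,\ldots,l\}=I\sqcup I'$ and both parts are nonempty.
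\end{lem}

\begin{proof}
Choose a basis of $H^1(A)$ in which the class of $d$ is the standard symplectic tensor. Let $H$ be its $\Q$-span, and put $M=\La^*H$. By the first fundamental theorem for the symplectic group \cite{W}, the algebra of $\Sp(H)$-invariants in $\La^*(H^{\oplus l})=M^{\ot l}$ is generated in degree $2$. Its part of degree $2$ is spanned by the classes of the generators of $T(A^l)$. Together with \eqref{inj-eq} this gives
\begin{equation}\label{T-eq}
T(A^l)\simeq(M^{\ot l})^{\Sp(H)}.
\end{equation}

(i) The assertion on pull-backs is clear. Integration over $A$ is an invariant functional $M\to\Q$. So the push-forward of an element of $T(A^l)$ to $A^{l-1}$ has the same cohomology class as an element of $T(A^{l-1})$. Both lie in $D(A^{l-1})$, hence they are equal. The diagonal is a multiple of $(\pr_1-\pr_2)^*d^g$, and the kernel of $F_d$ is $\chi(d)^{-1}\exp((\pr_1+\pr_2)^*d-\pr_1^*d-\pr_2^*d)$.

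(ii) We use Derksen's bound \cite{D}. Let $G\sub\mathbb A^t$ be a reductive group of dimension $m$ in characteristic zero, defined by equations of degree $\le b$. Consider a $q$-dimensional representation with finite kernel whose matrix entries are polynomials of degree $\le c$. Then its polynomial invariants are generated in degree at most $\max\bigl(2,\frac38q(b^{t-m}c^m)^2\bigr)$.

We apply this to $G=\Sp_{2g}$ acting on $4^g=\dim M$ copies of $M\simeq M^*$. Here $t=4g^2$, $m=2g^2+g$, $b=2$ and $q=16^g$. We can take $c=g$, because $\La^{2g-i}H\simeq\La^iH$. The resulting bound is $\frac38N$. By Weyl's polarization theorem \cite{W}, the same bound holds for any number of copies of $M$. Hence for $l>N$ every multilinear invariant of $l$ vectors is a sum of products of two multilinear invariants in complementary nonempty sets of variables. In view of \eqref{T-eq} this is our assertion. The signs that arise from reordering the factors are constant on each K\"unneth component, so they do not affect the span.
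\end{proof}

Let $\mathcal C$ stand for either $D$ or $T$. For a bigraded subspace $W\sub\CH(A)$ and $l\ge0$, let $R^{\mathcal C}_l(W)$ be the span of the classes
$$\Ga_*(w_1\times\cdots\times w_l),\qquad\Ga\in\mathcal C(A^l\times A),\quad w_i\in W.$$
Put $R^{\mathcal C}(W)=\sum_lR^{\mathcal C}_l(W)$.

\begin{lem}\label{ring-lem}
The space $R=R^{\mathcal C}(W)$ is a bigraded subring containing $W$ and $\mathcal C(A)$. If it contains $\CH^1_0(A)$, then it is Fourier-stable.
\end{lem}

\begin{proof}
The space $R$ is bigraded because $\mathcal C(A^{l+1})$ is graded and has weight $0$. We get $\mathcal C(A)$ from $l=0$, and $W$ from the diagonal. The product of $\Ga_*(w)$ and $\Ga'_*(w')$ equals $\Ga''_*(w\times w')$, where $\Ga''$ is the product of the pull-backs of $\Ga$ and $\Ga'$ to $A^l\times A^{l'}\times A$. Composing with the kernel of $F_d$ shows that $F_d(R)\sub R$. So $R$ is closed under both products. If $R$ contains $\CH^1_0(A)$, then it is preserved by the operators $e$ and $f$ of every polarization, and we conclude by \eqref{four-eq}.
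\end{proof}

\begin{proof}[Proof of Theorem \ref{unif-thm}]
Let $l\ge N$ and $\Ga\in T(A^l\times A)$. By Lemma \ref{inv-lem}(ii), the class $\Ga_*(w_1\times\cdots\times w_l)$ is a sum of terms
\begin{equation}\label{split-eq}
\Bigl(\int_{A^I}\alpha\cdot\prod_{i\in I}\pr_i^*w_i\Bigr)\cdot\Ga'_*\Bigl(\prod_{i\notin I}\pr_i^*w_i\Bigr),
\end{equation}
where $I\sub\{1,\ldots,l\}$ is nonempty and $\Ga'\in T(A^{l-|I|}\times A)$. The first factor is a rational number.

(i) Let $W$ be the smallest bigraded subspace containing $V$ and $\CH^1_0(A)$. At most $(g+1)^2$ bidegrees occur in $\CH(A)$, so
$$\dim W\le(g+1)^2n+\binom{2g}2\le4^g(n+2).$$
By Lemma \ref{ring-lem} and \eqref{split-eq} we have $\gen V\sub R^T(W)=\sum_{l<N}R^T_l(W)$. Since $\dim T(A^{l+1})\le4^{g(l+1)}$, we obtain
$$\dim\gen V\le4^g\sum_{l<N}\bigl(16^g(n+2)\bigr)^l\le\bigl(16^g(n+2)\bigr)^N.$$

(ii) By the proof of Lemma \ref{ring-lem}, a monomial in $w_1,\ldots,w_l$ has the form $\Ga_*(w_1\times\cdots\times w_l)$ with $\Ga\in T(A^{l+1})$. We show by induction on $l$ that every class of this form with at least $N$ numerically trivial arguments vanishes. If $I$ contains one of these arguments, the first factor in \eqref{split-eq} is zero. Otherwise the second factor is zero by induction.
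\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp-thm}]
(i) Let $W_{a,s}$ be the projection of $V$ to $\CH_{a,s}(A)$, and put $W=\bigoplus_{s>0}W_{a,s}$. Then $\dim W_{a,s}\le n$, and $W_{a,s}=0$ for $a>r$. By Lemma \ref{ring-lem} we have $\gen V\sub R=R^D(W)$.

The ring $D(A^{l+1})$ is preserved by the pull-back under multiplication by an integer on any one factor. By \eqref{inj-eq} it is therefore graded by the K\"unneth degrees. Suppose that $\Ga$ has degree $i_j$ in the $j$th factor and that $w_j\in W_{a_j,s_j}$. The projection formula for $[2]$ on that factor shows that $\Ga_*(w_1\times\cdots\times w_l)=0$ unless $i_j=2a_j+s_j$. Hence the $S_l$-invariant surjection
$$D(A^l\times A)\ot W^{\ot l}\to R^D_l(W)$$
remains surjective on the $S_l$-invariants of the summand where all these equalities hold. After tensoring with $\Q_\ell$, this summand embeds equivariantly into $\mathcal W^{\ot l}\ot H^*(A)$, where
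$$\mathcal W=\bigoplus_{s\ge1}\mathcal W_s,\qquad\mathcal W_s=\bigoplus_{a\le r}H^{2a+s}(A)\ot W_{a,s}.$$
Here $S_l$ acts by the sign rule, with $\mathcal W_s$ having the parity of $s$. Let $S(\mathcal W)$ be the free graded-commutative algebra on $\mathcal W$. It follows that the part of $R$ of weight $s$ has dimension at most $4^g\dim S(\mathcal W)_s$. Only weights $s\le g$ occur in $\CH(A)$. Writing $m_s=\dim\mathcal W_s$, we get for every $t$ with $0<t<1$
\begin{equation}\label{hilb-eq}
\dim R\le4^g\sum_{s\le g}\dim S(\mathcal W)_s\le4^gt^{-g}\prod_{s\ge1}(1-t^s)^{-m_s}.
\end{equation}

The inequality $\binom{2g}{i+1}\le\frac{2g}{i+1}\binom{2g}i$ gives $m_s\le n\beta_r(2g)^{s-1}/s!$. Also $\beta_r\ge\beta_1\ge2g^2$, because $\beta_1-2g^2=\frac43g(g-1)(g-2)$. Take $t=g/(n\beta_r)$. Then $2gt\le1$, and so
$$\sum_sm_st^s\le g\sum_{s\ge1}\frac1{s!}<1.72\,g.$$
For $0\le x\le\frac12$ we have $(1-x)^{-1}\le4^x$. Thus \eqref{hilb-eq} yields $\dim R\le(4^{2.72}/t)^g$, and $4^{2.72}<44$.

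\medskip

For the lower bounds we use Mumford's invariant. Let $A$ and $S$ be complex abelian varieties, and put $K=\C(S)$ and $\Omega=H^{1,0}(S)$. Write $H_1(A,\C)=L\oplus\ov L$, where $L$ is dual to $H^{1,0}(A)$, and fix a basis $\lambda_1,\ldots,\lambda_g$ of $L$. Define
$$\tau:\CH(A_K)\to H_*(A,\C)\ot\La^*\Omega$$
as follows: extend a cycle to $A\times S$, take its class, and project $H^*(S,\C)$ onto the holomorphic forms. This is well defined, since Gysin images from proper subvarieties of $S$ have no holomorphic component. The map $\tau$ commutes with $[m]_*$. Up to signs depending only on the degrees, it carries the Pontryagin product to the exterior product, and the product with a divisor on $A$ to the contraction with its class.

It suffices to construct $V$ over $K$. Indeed, extension of scalars is injective on rational Chow groups, and $\ov K\simeq\C$ over a countable field of definition of $A$.

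\medskip

(iii) Take $S=A^n$. Let $v_j\in\CH_{0,1}(A_K)$ be the weight $1$ component of the $K$-point $\pr_j$. Then $\tau(v_j)=\pm\sum_i\lambda_i\ot\pr_j^*\lambda_i^*$. The monomials of degree $g$ in $\tau(v_1),\ldots,\tau(v_n)$ are nonzero and lie in distinct K\"unneth components of $S$. So they are linearly independent.

\medskip

(ii) Take $S=E^{\gamma_rn}$. Since $E$ has complex multiplication, the space $H^{1,1}(A\times S)$ is spanned by divisor classes. Consider the products of $g-a-1$ elements of $\CH^1_0(A)$ with one element of $\operatorname{Hom}(S,\hat A)\sub\CH^1_1(A_K)$. They lie in $\CH_{a,1}(A_K)$, and their images under $\tau$ span $\La^{a+1}L\ot\La^a\ov L\ot\Omega$ over $\C$. Hence the image of $\bigoplus_{a\le r}\CH_{a,1}(A_K)$ contains a Zariski dense subset of $P\ot\Omega$, where
$$P=\bigoplus_{a\le r}\La^{a+1}L\ot\La^a\ov L.$$
Note that $\dim P=\gamma_r$ and $\dim\Omega=\gamma_rn$. So we can choose $v_1,\ldots,v_n$ in $\bigoplus_{a\le r}\CH_{a,1}(A_K)$ with
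$$\tau(v_j)=\sum_{|I|=|J|+1\le r+1}\lambda_I\wedge\ov\lambda_J\ot\omega_{j,I,J},$$
where the forms $\omega_{j,I,J}$ constitute a basis of $\Omega$. Let $V$ be the span of the $v_j$, and let $\mathcal R$ be the $\C$-span of $\tau(\gen V)$.

The space $\mathcal R$ is a subalgebra for the exterior product. It contains $L\ot\ov L$ and is stable under contraction with $L^*\ot\ov L^*$. Since $\gen V$ is bigraded, $\mathcal R$ also contains the part of $\tau(v_j)$ with any given value of $|J|$. Fix $j$, $I$, $J$ and $i\in I$. Contracting that part with $\lambda^*_{I\setminus i}\wedge\ov\lambda^*_J$, we obtain an element of $\mathcal R\cap(L\ot\Omega)$ in which the coefficient of $\lambda_i$ is $\pm\omega_{j,I,J}$.

Multiplication by $\lambda_p\wedge\ov\lambda_1$, followed by contraction with $\lambda_q^*\wedge\ov\lambda_1^*$, acts on $L$ as
$$\lambda\mapsto\pm\bigl(\lambda_q^*(\lambda)\lambda_p-\lambda_q^*(\lambda_p)\lambda\bigr).$$
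These operators and the identity span $\operatorname{End}(L)$. Hence $\mathcal R$ contains $L\ot\omega_{j,I,J}$, and so it contains all of $L\ot\Omega$. Taking $g$-fold products, we find that $\mathcal R$ contains $\La^gL\ot\La^g\Omega$, which has dimension $\binom{\gamma_rn}g$.
\end{proof}

\begin{rems}
1. Suppose that $\Si$ is closed and $V\sub\bigoplus_{\si\in\Si}\CH_\si(A)$. By Lemma \ref{crit-lem}, the components of $\gen V$ with bidegrees in $\Si$ generate a Fourier-stable Pontryagin subalgebra. By minimality it equals $\gen V$. This extends the last assertion of \cite{P}, Theorem 2.4, from classes of dimension $\le1$ to every closed $\Si$, with the bounds obtained above.

\noindent2. The proof of Theorem \ref{sharp-thm}(i) shows that the part of $\gen V$ of weight $s$ has dimension $O(n^s)$. For $g\ge2$ the classes of weights $g-1$ and $g$ are spanned by $0$-cycles of positive weight and their Fourier transforms, so they are algebraically trivial. Modulo algebraic equivalence the bound therefore improves to $O(n^{g-2})$. We do not know whether this exponent is optimal in general.
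\end{rems}

\end{document}
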